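\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\tilde{\mathrm D}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

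\begin{document}
\title[Superconcentration and chaos: a short proof]{A short proof that superconcentration is equivalent to chaos in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Q.~Nguyen recently proved that the chemical distance in supercritical percolation on $\Z^d$ has sublinear variance if and only if its geodesics are chaotic under resampling. We give a short proof of the two variance inequalities behind this equivalence. It uses no truncation of the model and no effective radius. The total co-influence is the square of a seminorm, so every error can be estimated in a single configuration, where it is enough to consider the shortest detour around an edge. The proof also removes the polylogarithmic error terms and covers every $p\in(p_c,1)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model and main result}
Let $d\ge2$ and let $\cE$ be the set of nearest-neighbour edges of $\Z^d$. In \emph{Bernoulli percolation} the edges are independently \emph{open} ($\omega_e=1$) with probability $p$ and \emph{closed} ($\omega_e=0$) otherwise. We assume throughout that $p_c(d)<p<1$, so that almost surely exactly one open cluster $\cC_\infty$ is infinite; see \cite{Gri}. The \emph{chemical distance} $\D(u,v)\in[0,\infty]$ is the least number of edges in an open path from $u$ to $v$, and a path attaining it is a \emph{geodesic}.

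Write $\|\cdot\|$ for the $\ell^\infty$ norm. Among the points of $\cC_\infty$ nearest to $v$ in this norm, select one by a fixed rule and call it $[v]$. For $z\in\Z^d$ put
\[
\tD(0,z):=\D([0],[z]),\qquad
\tpi(0,z):=\{e\in\cE: e\text{ lies on every geodesic from $[0]$ to $[z]$}\}.
\]
For fixed $x\neq0$, the distance $\tD(0,nx)$ grows linearly in $n$ \cite{GM04}. Extending a theorem of Benjamini, Kalai and Schramm \cite{BKS}, Dembin \cite[Theorem 1.1]{Dem} showed that it is \emph{superconcentrated}:
\begin{equation}\label{eq:dembin}
\Var(\tD(0,nx))\le C(d,p,x)\,\frac{n}{\log n},\qquad n\ge2.
\end{equation}

Chatterjee \cite{Cha} found that, in several Gaussian models, superconcentration of an optimal value is equivalent to \emph{chaos} of the optimizer: a small perturbation of the disorder changes almost all of it. Ganguly and Hammond \cite{GH} located the onset of chaos in Brownian last passage percolation. Ahlberg, Deijfen and Sfragara \cite{ADS} treated first passage percolation with square-integrable weights. The chemical distance corresponds to weights that may be infinite, and this case was settled by Nguyen \cite{Ngu}. Our purpose is to give a simpler proof of Nguyen's results.

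For $t\in[0,1]$, let $\omega(t)$ be obtained from $\omega$ by resampling each edge independently with probability $t$. Let $\tD^t$ and $\tpi^t$ denote the objects above computed in $\omega(t)$, and set
\[
V_z:=\Var(\tD(0,z)),\qquad O_z(t):=\E\big[|\tpi(0,z)\cap\tpi^t(0,z)|\big].
\]
The main theorem compares the variance with the integrated overlap.

\begin{theorem}\label{thm:main}
There is a constant $C=C(d,p)$ such that for all $z\in\Z^d$ and $\alpha>0$,
\begin{equation}\label{eq:main}
\frac1C\int_0^1O_z(t)\,dt\ \le\ V_z\ \le\ C\alpha^2\int_0^1O_z(t)\,dt+C\ee^{-\alpha/C}\|z\|.
\end{equation}
In particular, for each $x\in\Z^d$, as $n\to\infty$,
\[
V_{nx}=o(n)\quad\Longleftrightarrow\quad O_{nx}(t_n)=o(n)\ \text{ for some sequence }t_n\to0.
\]
\end{theorem}

The same estimates give the transition from stability to chaos.

\begin{theorem}\label{thm:transition}
There is a constant $C=C(d,p)$ with the following property. Let $x\ne0$, $n\ge1$, $\beta>0$ and $t\in[0,1]$, and put $\hat t_n:=V_{nx}/n$.
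\begin{itemize}
\item[(i)] If $t\le\beta\hat t_n$, then $\Corr(\tD(0,nx),\tD^t(0,nx))\ge1-C\|x\|\beta$.
\item[(ii)] If $t\ge\beta\hat t_n$, then $O_{nx}(t)\le Cn/\beta$.
\end{itemize}
Moreover, $O_{nx}(t_n)=o(n)$ whenever $t_n\log n\to\infty$.
\end{theorem}

\begin{remark}
Taking $z=nx$ gives Theorems 1.1 and 1.2 of \cite{Ngu}, without their error terms $(\log n)^{d+8}$ and $(\log n)^{2d+6}$. We have made the dependence on $x$ explicit. In \cite{Ngu} the factor $\|x\|$ is implicit in the constant, since the proof there uses that the mean distance from $0$ to $nx$ is at most a constant times $n$.

That paper also assumes that $p$ is below the threshold of oriented percolation, and shows that $\E|\tpi(0,nx)|$ is then of order $n$. This explains why an overlap $o(n)$ is called chaos, but we need neither the assumption nor this fact.
\end{remark}

\subsection{Outline of the proofs}
From now on $z\ne0$ is fixed. We write $f:=\tD(0,z)$, $\tpi:=\tpi(0,z)$, $V:=V_z$ and $O:=O_z$. The letters $c,C$ stand for positive constants that depend only on $d$ and $p$, not necessarily the same at each occurrence.

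Given an edge $e$, let $\omega^+$ and $\omega^-$ be the configuration $\omega$ with $e$ declared open and closed, respectively. Define the derivative at $e$ and the \emph{total co-influence} by
\[
\nabla_ef(\omega):=f(\omega^-)-f(\omega^+),\qquad
I(t):=\sum_{e\in\cE}\E\big[\nabla_ef(\omega)\,\nabla_ef(\omega(t))\big].
\]
Both theorems follow from the next one.

\begin{theorem}\label{thm:dyn}
The function $O$ is non-increasing, $O(0)\le C\|z\|$, and $c\le V<\infty$. For all $t\in[0,1]$ and $\alpha>0$,
\begin{gather}
V-\Cov\big(f(\omega),f(\omega(t))\big)=p(1-p)\int_0^tI(s)\,ds,\label{eq:cov}\\
\tfrac12O(t)-C\ \le\ I(t)\ \le\ C\alpha^2O(t)+C\ee^{-c\alpha}\|z\|.\label{eq:IO}
\end{gather}
\end{theorem}

In \cite{Ngu}, closed edges are first given weight $\lfloor(\log n)^2\rfloor$. The co-influences of this truncated model are controlled by a dynamical version of the effective radius of \cite{CN} and by lattice animal bounds. Geodesics, variances and co-influences are then transferred back to the original model. We work with $f$ itself, in two steps.

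\smallskip
\noindent\textbf{Step 1: estimates in one configuration.}
Suppose that $e\in\tpi$ and that closing $e$ moves neither $[0]$ nor $[z]$. Then the endpoints of $e$ are automatically still connected, so no bypass has to be constructed: $\nabla_ef$ lies between $1$ and the length $R_e$ of the shortest detour around $e$. The event $\{R_e=k\}$ is local and exponentially unlikely, and one first-moment computation shows that a geodesic meets few such edges. The edges that do move $[0]$ or $[z]$ contribute a bounded amount in total.

\smallskip
\noindent\textbf{Step 2: the triangle inequality.}
The quantity $\sqrt{I(t)}$ is a seminorm of the family $(\nabla_ef)_e$, and this seminorm is largest at $t=0$. Hence Step 1 gives \eqref{eq:IO} with no geometric argument about the pair $(\omega,\omega(t))$.

\smallskip
Several ingredients are borrowed. Formula \eqref{eq:cov} is standard; see \cite{Cha,TV,ADS} for versions of it and \cite{OD} for the Fourier expansion used to prove it. The use of integer values for the lower bound and the deduction of Theorem~\ref{thm:transition} follow \cite{ADS,Ngu}, and the cut at level $\alpha$ is from \cite{Ngu}. Dembin \cite{Dem} bounded the effect of a single edge by its shortest detour, and treated separately, with a polylogarithmic error, the edges that move $[0]$ or $[z]$. In work on the time constant, Gorski and Procaccia \cite{GP}, following \cite{CNN}, summed detour lengths along a geodesic by a lattice animal bound. Our substitute for that bound, Lemma~\ref{lem:path}, is a weak form of the estimates of \cite{CGGK,Mar}. Its proof adapts the first-moment method used for continuous greedy paths in \cite{GoM}.

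\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:transition} from Theorem \ref{thm:dyn}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All terms vanish when $z=0$, so let $z\neq0$. At $t=1$, formula \eqref{eq:cov} reads $V=p(1-p)\int_0^1I(s)\,ds$. Integrating \eqref{eq:IO} therefore gives the upper bound in \eqref{eq:main}, and also $\int_0^1O(t)\,dt\le CV+C$. Since $V\ge c$, the lower bound follows. As $O$ is non-increasing, we deduce that
\begin{equation}\label{eq:markov}
t\,O(t)\le CV,\qquad t\in[0,1].
\end{equation}

Now let $z=nx$. If $V_{nx}=o(n)$, take $t_n:=\min\{1,(V_{nx}/n)^{1/2}\}$. Then $t_n\to0$, and $O_{nx}(t_n)=o(n)$ by \eqref{eq:markov}. Conversely, if $t_n\to0$ and $O_{nx}(t_n)=o(n)$, then
\[
\int_0^1O_{nx}(t)\,dt\le t_nO_{nx}(0)+O_{nx}(t_n)=o(n).
\]
Hence $\limsup_nV_{nx}/n\le C\ee^{-\alpha/C}\|x\|$ by \eqref{eq:main}, and we let $\alpha\to\infty$.
\end{proof}

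\begin{proof}[Proof of Theorem \ref{thm:transition}]
Let $z=nx$. Taking $\alpha=1$ in \eqref{eq:IO} gives $I(s)\le Cn\|x\|$ for all $s$. By \eqref{eq:cov}, the correlation is then at least $1-Ctn\|x\|/V$, which proves (i). Part (ii) follows from \eqref{eq:markov}. The last assertion follows from \eqref{eq:markov} and \eqref{eq:dembin}; this is our only use of \eqref{eq:dembin}.
\end{proof}

\subsection{Structure of the paper and notation}
Section~\ref{sec:static} carries out Step 1 and Section~\ref{sec:dynamic} carries out Step 2. We use the following notation.
\begin{itemize}
\item \emph{Boxes.} $\Lambda_r(v):=\{u\in\Z^d:\|u-v\|\le r\}$ and $\Lambda_r:=\Lambda_r(0)$. An edge is in a box if both its endpoints are.
\item \emph{Edges and paths.} The endpoints of $e$ are $x_e$ and $y_e$, ordered so that $y_e-x_e$ is a standard basis vector. Paths are self-avoiding, and $|\gamma|$ is the number of edges of $\gamma$.
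\item \emph{Changing one edge.} When $e$ is fixed, $\D^\pm$, $\cC_\infty^\pm$ and $[v]^\pm$ refer to $\omega^\pm$. For every event $A$,
\begin{equation}\label{eq:energy}
\pr(\omega^\pm\in A)\le \pr(A)/\min\{p,1-p\}.
\end{equation}
So these objects are almost surely well defined, and $\cC_\infty^-\subset\cC_\infty^+$.
\end{itemize}

\section{Ingredients of the proof}\label{sec:static}
\subsection{Preliminaries on supercritical percolation}
Besides uniqueness of the infinite cluster and the Harris--FKG inequality, we use two classical facts about percolation. The second comes from the work of Antal and Pisztora \cite{AP}.

\begin{lemma}[{see \cite[Section 2.1 and Corollary 2.2]{GM10}}]\label{lem:classical}
There are $\rho_0,c,C>0$ such that
\begin{align}
\pr(\cC_\infty\cap\Lambda_r=\varnothing)&\le C\ee^{-cr}&&\text{for all }r>0,\label{eq:hole}\\
\pr(\ell<\D(0,v)<\infty)&\le C\ee^{-c\ell}&&\text{for all }v\in\Z^d\text{ and }\ell\ge\rho_0\|v\|_1.\label{eq:AP}
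\end{align}
\end{lemma}

Put $\rho:=2d\rho_0$. For an integer $r\ge1$, call $\Lambda_r(v)$ \emph{good} if it meets $\cC_\infty$ and any two points of $\cC_\infty\cap\Lambda_r(v)$ are at chemical distance at most $\rho r$. By Lemma~\ref{lem:classical} and a union bound over pairs of points,
\begin{equation}\label{eq:good}
\pr(\Lambda_r(v)\text{ is not good})\le C\ee^{-cr}.
\end{equation}
Let $L:=\|[0]\|+f$. If $r\ge\|z\|$ and both $\Lambda_r$ and $\Lambda_{3r}$ are good, then $[0]\in\Lambda_r$ and $[z]\in\Lambda_{3r}$, so $L\le(1+3\rho)r$. Thus \eqref{eq:good} gives
\begin{equation}\label{eq:L}
\E[L^2]\le C\|z\|^2.
\end{equation}

\subsection{The influence bound via shortest detours}
For $e\in\cE$ define
\[
\chi_e:=\I\big(e\in\tpi(\omega^+)\big),\qquad
R_e:=\begin{cases}\D^-(x_e,y_e)&\text{if this distance is finite},\\0&\text{otherwise}.\end{cases}
\]
Neither variable depends on $\omega_e$, and
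\begin{equation}\label{eq:chi}
\I(e\in\tpi)=\omega_e\chi_e.
\end{equation}
By \eqref{eq:energy} and \eqref{eq:AP},
\begin{equation}\label{eq:R}
\pr(R_e=k)\le C\ee^{-ck},\qquad k\ge1.
\end{equation}

\begin{proposition}\label{prop:edge}
There are functions $\eps_e=\eps_e(\omega)\ge0$ with $\sum_e\E[\eps_e^2]\le C$ such that, almost surely,
\begin{equation}\label{eq:edge}
\chi_e-\eps_e\ \le\ \nabla_ef\ \le\ R_e\chi_e+\eps_e\qquad\text{for all }e\in\cE.
\end{equation}
\end{proposition}

\begin{proof}
Fix $e$. We first keep the endpoints fixed at $a:=[0]^-$ and $b:=[z]^-$. Let $\chi'$ be the indicator that $e$ lies on every $\omega^+$-geodesic from $a$ to $b$. We claim that
\begin{equation}\label{eq:frozen}
\chi'\le\D^-(a,b)-\D^+(a,b)\le R_e\chi'.
\end{equation}
If $\chi'=0$, the two distances agree. If $\chi'=1$, their difference is a positive integer. In that case, deleting $e$ from an $\omega^+$-geodesic leaves two $\omega^-$-open paths, which join $a$ and $b$ to the two endpoints of $e$. Since $a$ and $b$ are connected in $\omega^-$, so are $x_e$ and $y_e$. Replacing $e$ by a detour of length $R_e$ proves \eqref{eq:frozen}.

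Next we let the endpoints move. Put
\[
H(v):=\D^+([v]^+,[v]^-),\qquad H:=H(0)+H(z),\qquad \eps_e:=(2+R_e)H.
\]
We have $f(\omega^-)=\D^-(a,b)$, and $|f(\omega^+)-\D^+(a,b)|\le H$ by the triangle inequality. Also $|\chi_e-\chi'|\le H$, because $H$ is an integer and the two indicators agree when $H=0$. So \eqref{eq:frozen} implies \eqref{eq:edge}.

It remains to bound $H(v)$ for $v\in\{0,z\}$. Let $r$ be the least positive integer such that $\Lambda_r(v)$ is good in both $\omega^+$ and $\omega^-$. By \eqref{eq:energy} and \eqref{eq:good}, $\pr(r>k)\le C\ee^{-ck}$. Both $[v]^+$ and $[v]^-$ lie in $\cC^+_\infty\cap\Lambda_r(v)$, and every point of this set is joined to $[v]^-$ by an $\omega^+$-open path of length at most $\rho r$. In particular $H(v)\le\rho r$. If $\|x_e-v\|>(1+\rho)r$, these paths avoid $e$. Then $\cC_\infty^+$ and $\cC_\infty^-$ have the same non-empty intersection with $\Lambda_r(v)$, so $[v]^+=[v]^-$. Therefore
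\[
H(v)\le\rho r\,\I\big((1+\rho)r\ge\|x_e-v\|\big),\qquad\text{and so}\qquad \E[H(v)^4]\le C\ee^{-c\|x_e-v\|}.
\]
By \eqref{eq:R} and the Cauchy--Schwarz inequality, $\E[\eps_e^2]\le C\ee^{-c\|x_e\|}+C\ee^{-c\|x_e-z\|}$. Summing over $e$ finishes the proof.
\end{proof}

\subsection{Estimates for long detours along a geodesic}
In the next lemma the path may depend on the random set in any way.

\begin{lemma}\label{lem:path}
Let $q>0$, and let $M\subset\Z^d$ contain each vertex independently, with probability at most $q$. Let $\gamma$ be a random finite path with first vertex $\gamma_0$, and let $N$ be the number of its vertices in $M$. Then, with $\ell:=\|\gamma_0\|+|\gamma|$,
\[
\E[N]\le Cq^{1/(d+1)}\,\E[1+\ell].
\]
\end{lemma}

\begin{proof}
Choose $K=K(d)\ge1$ such that $\sum_{v\in\Z^d}2^{1-\lambda\|v\|}\le K\lambda^{-d}$ for all $\lambda\in(0,1]$. Take $\lambda:=q^{1/(d+1)}$. Since $N\le1+\ell$, we may assume that $K\lambda\le1/2$. With $v_0:=0$, put
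\[
Z:=\sum_{m\ge1}\ \sum_{\substack{v_1,\dots,v_m\in M\\ \text{distinct}}}\ \prod_{i=1}^m2^{1-\lambda\|v_i-v_{i-1}\|}.
\]
Any $m$ distinct vertices all lie in $M$ with probability at most $q^m$, so
\[
\E[Z]\le\sum_{m\ge1}(qK\lambda^{-d})^m=\sum_{m\ge1}(K\lambda)^m\le2K\lambda.
\]
If $N\ge1$, list the vertices $v_1,\dots,v_N$ of $\gamma$ in $M$ in the order in which they are visited. Then $\sum_i\|v_i-v_{i-1}\|\le\ell$, and this one term shows that $Z\ge2^{N-\lambda\ell}\ge N-\lambda\ell$. Hence $N\le\lambda\ell+Z$, which also holds if $N=0$. Now take expectations.
\end{proof}

\begin{corollary}\label{cor:tail}
For $\alpha>0$ let $W_e:=R_e\chi_e\,\I(R_e>\alpha)$. Then $\sum_e\E[W_e^2]\le C\ee^{-c\alpha}\|z\|$.
\end{corollary}

\begin{proof}
Fix $k\ge1$. A path of length at most $k$ from $x_e$ stays in $\Lambda_k(x_e)$, so the event $\{R_e=k\}$ depends only on the edges in that box. Split $\cE$ into $d(2k+1)^d$ classes according to the direction of $e$ and the residue of $x_e$ modulo $2k+1$. Within a class the boxes $\Lambda_k(x_e)$ are disjoint. By \eqref{eq:R}, Lemma~\ref{lem:path} therefore applies to $M=\{x_e: e\text{ is in the class and }R_e=k\}$ with $q=C\ee^{-ck}$.

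Take for $\gamma$ a geodesic from $[0]$ to $[z]$, chosen by a fixed rule. It contains $\tpi$, and $\ell=L$. Summing over the classes and using \eqref{eq:chi} and \eqref{eq:L}, we get
\[
p\sum_e\E[\chi_e\I(R_e=k)]=\E\big|\{e\in\tpi:R_e=k\}\big|\le Ck^d\ee^{-ck}\|z\|.
\]
Multiply by $k^2$ and sum over $k>\alpha$.
\end{proof}

\subsection{A lower bound for an edge at the origin}
The following lemma serves only to absorb additive constants.

\begin{lemma}\label{lem:square}
Let $u:=(1,0,\dots,0)$ and $e:=\{0,u\}$. Then $\pr(e\in\tpi,\ \nabla_ef=2)\ge c$.
\end{lemma}

\begin{proof}
Let $v:=(0,\pm1,0,\dots,0)$, with the sign chosen so that $z\notin Q:=\{0,v,u+v\}$. Let $B$ be the event that the open edges in $\Lambda_2$ are exactly the four sides of the square $Q\cup\{u\}$ and the edges with no endpoint in $Q$. Let $A$ be the event that $0$ and $z$ lie in an infinite cluster once all edges in $\Lambda_2$ are declared open. These events are independent, $\pr(B)\ge c$, and $\pr(A)\ge\pr(0\in\cC_\infty)^2$ by the Harris--FKG inequality.

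On $B$, all vertices of $\Lambda_2$ are connected to each other without using $e$. So on $A\cap B$ we have $[0]^\pm=0$ and $[z]^\pm=z$. Moreover, every open path from $0$ to $z$ first goes to $u$, along $e$ or along the other three sides of the square, and does not return to $Q$. Hence $e\in\tpi$ and $\nabla_ef=2$.
\end{proof}

\section{Dynamical variance inequalities for the chemical distance}\label{sec:dynamic}
\subsection{The variance formula and a seminorm}
For finite $S\subset\cE$ let
\[
\xi_S(\omega):=\prod_{e\in S}\frac{p-\omega_e}{\sqrt{p(1-p)}}.
\]
These functions form an orthonormal basis of the space $L^2$ of square-integrable functions of $\omega$; write $\hat g(S):=\E[g\,\xi_S]$. By independence of the edges, $\E[\xi_S(\omega)\xi_{S'}(\omega(t))]=(1-t)^{|S|}\I(S=S')$, where $0^0=1$. Hence
\begin{equation}\label{eq:fourier}
\E[g(\omega)g(\omega(t))]=\sum_S(1-t)^{|S|}\hat g(S)^2,\qquad g\in L^2.
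\end{equation}

We have $f\in L^2$ by \eqref{eq:L}, and $\nabla_e$ is a bounded operator on $L^2$ by \eqref{eq:energy}. Applying it term by term gives $\sqrt{p(1-p)}\,\nabla_ef=\sum_{S\ni e}\hat f(S)\xi_{S\setminus\{e\}}$. So \eqref{eq:fourier} yields
\[
p(1-p)I(s)=\sum_{S\ne\varnothing}|S|(1-s)^{|S|-1}\hat f(S)^2.
\]
The integral of the right side over $[0,t]$ is $\sum_S\big(1-(1-t)^{|S|}\big)\hat f(S)^2=\E[f^2]-\E[f(\omega)f(\omega(t))]$. This proves \eqref{eq:cov}.

For a family $F=(F_e)_{e\in\cE}$ in $L^2$, define $\cN_t(F)\in[0,\infty]$ by
\[
\cN_t(F)^2:=\sum_e\E[F_e(\omega)F_e(\omega(t))]=\sum_e\sum_S(1-t)^{|S|}\hat F_e(S)^2.
\]
The first expression gives property (a) below. The second, a weighted sum of squares, gives (b) and (c).
\begin{itemize}
\item[(a)] If $|F_e|\le G_e$ almost surely for every $e$, then $\cN_t(F)\le\cN_t(G)$.
\item[(b)] $\cN_t(F+G)\le\cN_t(F)+\cN_t(G)$.
\item[(c)] $\cN_t(F)$ is non-increasing in $t$. In particular, $\cN_t(F)^2\le\cN_0(F)^2=\sum_e\E[F_e^2]$.
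\end{itemize}

\subsection{Proof of Theorem \ref{thm:dyn}}
We have already shown that $V<\infty$ and that \eqref{eq:cov} holds. By \eqref{eq:chi}, $O(t)=\cN_t((\omega_e\chi_e)_e)^2$, which is non-increasing by (c). Also $O(0)=\E|\tpi|\le\E[L]\le C\|z\|$. For the edge $e$ of Lemma~\ref{lem:square},
\[
O(t)\ge O(1)\ge\pr(e\in\tpi)^2\ge c,\qquad
V\ge\sum_{S\ni e}\hat f(S)^2=p(1-p)\E[(\nabla_ef)^2]\ge c.
\]

It remains to prove \eqref{eq:IO}. By definition $I(t)=\cN_t(\nabla f)^2$. For every edge $e$, the variable $\chi_e$ does not depend on the state of $e$, and $\pr(\omega_e=\omega_e(t)=1)\ge p^2$. Therefore
\[
O(t)\le\cN_t(\chi)^2\le p^{-2}O(t).
\]
Proposition~\ref{prop:edge} gives, with $W_e$ as in Corollary~\ref{cor:tail},
\[
0\le\chi_e\le\nabla_ef+\eps_e,\qquad|\nabla_ef|\le\alpha\chi_e+W_e+\eps_e,\qquad\cN_0(\eps)\le C.
\]
Applying (a)--(c) to the first inequality, we obtain
\[
\sqrt{O(t)}\le\cN_t(\chi)\le\cN_t(\nabla f)+\cN_0(\eps)\le\sqrt{I(t)}+C.
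\]
Squaring gives the lower bound in \eqref{eq:IO}. Applying (a)--(c) to the second inequality and using Corollary~\ref{cor:tail}, we obtain
\[
I(t)\le\big(\alpha\,\cN_t(\chi)+\cN_0(W)+\cN_0(\eps)\big)^2\le C\alpha^2O(t)+C\ee^{-c\alpha}\|z\|+C.
\]
If $\alpha\ge1$, the last constant is absorbed by the first term, because $O(t)\ge c$. If $\alpha<1$, it is absorbed by the second term, because $\|z\|\ge1$. This gives the upper bound in \eqref{eq:IO}. \qed

\end{document}
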